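\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\vol}{\mathrm{vol}_g}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Lie}{\mathcal{L}}
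\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}

\title{Clebsch--Lagrange principle for Lie algebroids\\ and the Hamiltonian constraint of general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Clebsch--Lagrange principle of Diez and Rudolph to Lie algebroids and write all constraints of vacuum general relativity, the Hamiltonian constraint included, as one momentum map constraint. The algebroid lives on the ADM phase space enlarged by lapse, shift and their momenta. It closes off shell with the Dirac bracket and has an equivariant momentum section. We then show that this result is optimal among local, translation invariant formulations with independent constraints. In $n\ge 2$ space dimensions, every such algebroid has rank at least $2n+2$, which is the rank of ours. For $n\ge 3$, none of them comes from a Lie algebra action or is Hamiltonian in the full sense of Blohmann and Weinstein, however many fields are added. The last statement fails for $n=2$.
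\end{abstract}

\tableofcontents

\section{Introduction}

The constraints of a gauge theory are usually the components of a momentum map. Diez and Rudolph \cite{DR} traced this to a property of the action, which they call the Clebsch--Lagrange form: the multipliers lie in a Lie algebra and enter through the effective velocity $\dot q+\xi.q$. If the Lagrangian is invariant and has no other dependence on the multipliers, the constraint set is the zero set of the momentum map and the dynamics is obtained by symplectic reduction. This covers Yang--Mills--Higgs theory. In general relativity it covers only the diffeomorphism constraint, because the lapse acts trivially and appears explicitly in their Lagrangian. They remark that the Hamiltonian constraint seems to have no such interpretation, and they propose passing to groupoids.

The difficulty is that the brackets of the constraints involve the spatial metric \cite{BK,Tei}. Blohmann, Fernandes and Weinstein \cite{BFW} realized these brackets in a Lie algebroid over a space of paths of metrics. To connect it with the constraints, Blohmann and Weinstein \cite{BW} introduced momentum sections and Hamiltonian Lie algebroids, but left the application to gravity open. Blohmann, Schiavina and Weinstein \cite{BSW} replaced the path space by an infinitesimal thickening of the ADM phase space. They report that neither structure is Hamiltonian, and that several attempts to obtain a Lie algebroid over the ADM phase space itself failed; see also \cite{BDS}. On null hypersurfaces, where the constraints generate tangential diffeomorphisms, a Hamiltonian Lie algebroid was recently found in \cite{HMRS}. We consider spacelike hypersurfaces, of any dimension $n\ge2$.

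Our first result is positive (Theorems \ref{thm:algebroid} and \ref{thm:einstein}). The extended phase space of \cite{DR}, with its canonical symplectic form, carries a Lie algebroid whose bracket is the Dirac bracket and whose momentum section consists of exactly the primary and secondary constraints. Einstein's equation is the Clebsch--Lagrange system of a first order Lagrangian that does not depend on the multipliers. The anchor is taken from the Z4 system of numerical relativity \cite{Z4}, and the momenta of lapse and shift play the role of the vector $Z$. Related uses of these momenta appear in \cite{BBP,Bro}.

This algebroid needs $n+1$ additional pairs of fields, and it satisfies two of the three axioms of \cite{BW}. One would like to remove the additional fields, to have the third axiom, or best of all to have a Lie algebra action. Our second result is that none of this is possible (Theorem \ref{thm:nogo}). The rank $2n+2$ is minimal, and for $n\geq3$ the third axiom fails on every extension of the phase space by finitely many fields.

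These negative statements concern structures given by differential operators without explicit dependence on the coordinates, with independent constraints. Some restriction is needed, since the Lie algebra generated by the constraints trivially has $\cC$, the constraint set, as the zero set of a momentum map. The representation of spacetime diffeomorphisms in \cite{IK} falls outside our class because it has infinite rank. The commuting constraints of \cite{BrK} fall outside because they are singular in vacuum. We make no claim about nonlocal or reducible structures.

We proceed in four steps:
\begin{enumerate}
\item Formulate the Clebsch--Lagrange principle for a Lie algebroid with a momentum section.
\item Construct the algebroid of general relativity and compute its momentum section.
\item Show that the Poincar\'e algebra acts on the fiber of any such algebroid, and deduce the bound on the rank.
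\item Follow this action from Minkowski space into the Kasner family, and deduce that the third axiom fails.
\end{enumerate}

\section{Clebsch--Lagrange principle for Lie algebroids}

\subsection{Momentum sections}

Let $\Sigma$ be a connected oriented manifold of dimension $n\ge2$ which is either closed or equal to $\R^n$. Let $\cP$ be the space of smooth sections of an open subbundle of a vector bundle over $\Sigma$, and let $\fa$ be the space of smooth sections of a vector bundle of rank $m$. A map between such spaces is \emph{local} if its value at $x$ is a smooth function of the jets at $x$ of its arguments, up to a fixed finite order.

For $\Sigma=\R^n$, all bundles are products, and we include in the word local that \emph{this function does not depend explicitly on $x$}. The coordinate expression of a construction that is natural under diffeomorphisms has this property. Integrals over $\R^n$ are taken with compactly supported arguments. An identity of multidifferential operators that holds for such arguments holds for all arguments.

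A \emph{local Lie algebroid of rank $m$} is a bundle $A=\cP\times\fa$ with a local anchor $\rho_z(a)\in T_z\cP$, linear in $a$, and a local skew bilinear map $c_z(a,b)\in\fa$. We require that
\[
[a,b]=c(a,b)+\partial_{\rho a}b-\partial_{\rho b}a
\]
is a Lie bracket on the local sections of $A$ and that $\rho[a,b]=[\rho a,\rho b]$. It suffices to check both conditions on sections that do not depend on $z$, which we call constant. If $c$ does not depend on $z$, then $A$ is an action of the Lie algebra $\fa$.

Let $\omega$ be a closed $2$-form on $\cP$ given by the integral of a local expression. Let $\pair{J(z)}{a}=\int_\Sigma j(z)\cdot a$ with $j$ local, and let $D_va=\partial_va+\Gamma(v)a$ be a connection on $A$ with $\Gamma$ local. The axioms of \cite{BW}, whose momentum section is $-J$, read
\begin{align}
(\Lie_{\rho a}\omega)(u,v)&=\omega(\rho D_ua,v)+\omega(u,\rho D_va),\tag{H1}\\
\partial_v\pair{J}{a}-\pair{J}{D_va}&=\omega(v,\rho a),\tag{H2}\\
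\partial_{\rho a}\pair{J}{b}-\partial_{\rho b}\pair{J}{a}-\pair{J}{[a,b]}&=\omega(\rho a,\rho b).\tag{H3}
\end{align}
We call $J$ an \emph{equivariant momentum section} if (H2) and (H3) hold for some $D$. We call $A$ \emph{Hamiltonian} if all three axioms hold. A Lie algebra action with an equivariant momentum map is Hamiltonian with $\Gamma=0$.

\subsection{The variational principle}

Let $\Sigma$ be closed and let $\omega=d\vartheta$ be weakly nondegenerate. For curves $z(t)\in\cP$ with fixed endpoints and $a(t)\in\fa$, consider
\begin{equation}\label{eq:action}
S[z,a]=\int_0^T\vartheta_z\bigl(\dot z+\rho_z(a)\bigr)\,dt .
\end{equation}
This has the Clebsch--Lagrange form of \cite{DR}, with the anchor in place of the infinitesimal group action. The Lagrangian $L(z,v,a)=\vartheta_z(v)$ does not depend on the multiplier $a$. Couplings through an anchor have been used in \cite{KS}, and momentum sections of constrained systems in \cite{Ike}.

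\begin{thm}\label{thm:clebsch}
The section $J$ defined by $\pair{J}{a}=\vartheta(\rho a)$ satisfies {\rm(H3)}. If it also satisfies {\rm(H2)}, then $(z,a)$ is a critical point of \eqref{eq:action} if and only if
\begin{equation}\label{eq:clebsch}
\dot z+\rho_z(a)=0,\qquad J(z)=0.
\end{equation}
\end{thm}

\begin{proof}
Since $\rho$ preserves brackets, the left side of (H3) is $d\vartheta(\rho a,\rho b)$. Variation of $a$ gives $J(z)=0$. By (H2), variation of $z$ gives
\[
\int_0^T\bigl(\omega(\delta z,\dot z+\rho a)+\pair{J}{\Gamma(\delta z)a}\bigr)\,dt=0 .
\]
The second term vanishes by the constraint, and $\omega$ is nondegenerate.
\end{proof}

\subsection{Geometry along the constraint set}

Now let $\Sigma=\R^n$, and allow $\omega$ to be degenerate. A zero $z$ of $J$ is \emph{irreducible} if $a\mapsto\omega_z(\cdot,\rho_za)$ is injective on compactly supported $a$. By (H2), this says that the linearized constraints are independent. As in \cite{BW}, put
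\[
\nabla_ab=[a,b]+D_{\rho b}a,\qquad T(a,b)=\nabla_ab-D_{\rho a}b .
\]
Thus $\nabla_a=\partial_{\rho a}+\ell(a)$, where $\ell(a)b=c(a,b)+\Gamma(\rho b)a$, and $T(a,b)=\ell(a)b-\Gamma(\rho a)b$. Combining (H2) and (H3) gives
\begin{equation}\label{eq:equiv}
\partial_{\rho a}\pair{J}{b}=\pair{J}{\nabla_ab},\qquad
\omega(\rho a,\rho b)=\pair{J}{T(a,b)} .
\end{equation}

\begin{lemma}\label{lem:flat}
Let $z$ be an irreducible zero of an equivariant momentum section. Then $[\nabla_a,\nabla_{a'}]=\nabla_{[a,a']}$ at $z$. If {\rm(H1)} holds, then also
\begin{equation}\label{eq:parallel}
\nabla_e\bigl(T(a,b)\bigr)=T(\nabla_ea,b)+T(a,\nabla_eb)\qquad\text{at }z .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $f$ is a compactly supported section with $\pair{J}{f}=0$ on all of $\cP$. Differentiating at $z$ and using (H2), we get $\omega_z(\cdot,\rho f)=0$, and so $f(z)=0$. It is therefore enough to check both identities after pairing with $J$.

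The first one follows by applying the first equation of \eqref{eq:equiv} twice. For the second, (H1) gives
\begin{align*}
\partial_{\rho e}\,\omega(\rho a,\rho b)
&=(\Lie_{\rho e}\omega)(\rho a,\rho b)+\omega(\rho[e,a],\rho b)+\omega(\rho a,\rho[e,b])\\
&=\omega(\rho\nabla_ea,\rho b)+\omega(\rho a,\rho\nabla_eb).
\end{align*}
By \eqref{eq:equiv}, this is \eqref{eq:parallel} paired with $J$.
\end{proof}

\section{General relativity}

In this section $\Sigma$ is closed. We first fix the notation for the ADM formalism \cite{ADM,Wald}. Let $\cP_0$ be the cotangent bundle of the space of Riemannian metrics on $\Sigma$. We describe its points by $(g,\pi)$ or by $(g,k)$, where $\pi=(k^{\sharp\sharp}-\tau g^{-1})\vol$ and $\tau=\tr_gk$. For a lapse and shift $\xi=(N,X)\in\fd=C^\infty(\Sigma)\times\mathfrak X(\Sigma)$, the smeared constraint is
\[
\Phi(\xi)=\int_\Sigma\bigl(NH-2C(X)\bigr)\vol,\qquad H=|k|^2-\tau^2-R_g,\quad C=\Div k-d\tau .
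\]
Let $\cC$ be the set where $H=0$ and $C=0$. One has $\{\Phi(\xi),\Phi(\xi')\}=\Phi([\xi,\xi']_g)$, with the Dirac bracket
\begin{equation}\label{eq:dirac}
[\xi,\xi']_g=\bigl(X(N')-X'(N),\ [X,X']+N\grad N'-N'\grad N\bigr).
\end{equation}
For a symmetric $2$-tensor $B$, consider the equations
\begin{equation}\label{eq:evol}
\dot g=2Nk+\Lie_Xg,\qquad
\dot k=\Hess N+N(B-\Ric_g-\tau k+2k^2)+\Lie_Xk .
\end{equation}
The Hamiltonian vector field $U_\xi$ of $\Phi(\xi)$ is given by \eqref{eq:evol} with $B=-Hg/(2n-2)$. We set $\rho^0(\xi)=-U_\xi$. Then $\partial_v\Phi(\xi)=-\omega(v,\rho^0\xi)$, and $[\rho^0\xi,\rho^0\xi']=\rho^0[\xi,\xi']_g$ at the points of $\cC$.

\subsection{The extended phase space}

Following \cite{DR}, let $\cP_\ext=\cP_0\times\fd\times\fd^*$, with points $(g,\pi,\lambda,\nu)$ and canonical forms $\theta=\pair{\pi}{\delta g}+\pair{\nu}{\delta\lambda}$ and $\omega=d\theta$. We represent $\nu$ by a function $\Theta$ and a $1$-form $W$, so that $\pair{\nu}{(N,X)}=\int(\Theta N+W(X))\vol$. Let $V_\xi$ be the vector field on $\cP_\ext$ given by $\dot\lambda=0$, by \eqref{eq:evol} with
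\begin{equation}\label{eq:B}
B=2\Theta k-\Lie_{W^\sharp}g,
\end{equation}
and by
\begin{equation}\label{eq:Z}
\begin{aligned}
\dot\Theta&=\tfrac12N(H+\tr_gB)+W(\grad N)+\Lie_X\Theta,\\
\dot W&=N\bigl(2k(W^\sharp,\cdot)-C-d\Theta\bigr)+\Theta\,dN+\Lie_XW .
\end{aligned}
\end{equation}
These are the Z4 equations; see Appendix \ref{app}. On $A_\ext=\cP_\ext\times(\fd\times\fd)$ define
\[
\rho(\xi,\zeta)=-V_\xi-\zeta\,\partial_\lambda,\qquad
c\bigl((\xi,\zeta),(\xi',\zeta')\bigr)=([\xi,\xi']_g,0),
\]
where $\zeta\,\partial_\lambda$ translates $\lambda$ by $\zeta$. Finally, we modify the canonical $1$-form by an exact term:
\[
\vartheta=\theta+2\,d\!\int_\Sigma(\tau-\Theta)\vol .
\]

\begin{thm}\label{thm:algebroid}
$A_\ext$ is a local Lie algebroid of rank $2n+2$. Moreover,
\begin{equation}\label{eq:J}
\pair{J}{(\xi,\zeta)}:=\vartheta\bigl(\rho(\xi,\zeta)\bigr)=-\Phi(\xi)-\pair{\nu}{\zeta},
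\end{equation}
and $J$ is an equivariant momentum section for the canonical symplectic form.
\end{thm}

\begin{proof}
Translations of $\lambda$ commute with each other and with all $V_\xi$, so only the $\xi$-part of the algebroid axioms needs proof. Fix $b=(g,k,\Theta,W)$. By Proposition \ref{prop:Z4}, there is a spacetime with a $1$-form $Z$ and a spacelike embedding $\iota_0$ that induces $b$, such that $E=\Ric_\eta+2\operatorname{Sym}\nabla^\eta Z$ vanishes to infinite order along $\iota_0(\Sigma)$. Let $\Delta$ be the map that sends an embedding to its induced data, and let $\hat\xi$ be the deformation of embeddings defined by $\xi$.

By \eqref{eq:error}, the difference $T\Delta(\hat\xi)-V_\xi\circ\Delta$ vanishes at $\iota_0$ together with its first derivative. Hence, by \eqref{eq:teitelboim},
\[
[V_\xi,V_{\xi'}](b)=T\Delta\bigl([\hat\xi,\hat\xi']\bigr)=-V_{[\xi,\xi']_g}(b),
\]
so $\rho$ preserves brackets. Since $\hat\xi$ and $V_\xi$ change $g$ in the same way, \eqref{eq:teitelboim} also shows that $[\hat\xi_1,[\hat\xi_2,\hat\xi_3]]$ is the deformation defined by the algebroid bracket $[\xi_1,[\xi_2,\xi_3]]$. The map $\xi\mapsto\hat\xi(\iota_0)$ is injective, so the Jacobi identity follows from that for vector fields.

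Next we prove \eqref{eq:J}. The functional $\int(\tau-\Theta)\vol$ is invariant under diffeomorphisms and does not depend on $\lambda$. This gives the formula for $\zeta$ and for $\xi=(0,X)$. For $\xi=(N,0)$, the volume form changes by $N\tau\vol$, and $\tr_gB=2\Theta\tau-2\Div W$. Integrating by parts, we obtain
\begin{gather*}
\theta(V_\xi)=2\int N(|k|^2-\tau^2)\vol,\qquad
V_\xi\!\int\tau\,\vol=\int N(\tr_gB-R_g)\vol,\\
V_\xi\!\int\Theta\,\vol=\int N\bigl(\tfrac12H+\tr_gB\bigr)\vol .
\end{gather*}
Thus $\vartheta(V_\xi)=\int NH\vol$, as claimed. By Theorem \ref{thm:clebsch}, (H3) holds.

Extend $U_\xi$ to $\cP_\ext$ by $\dot\lambda=0$ and $\dot\nu=0$. By \eqref{eq:evol}--\eqref{eq:Z}, the difference $V_\xi-U_\xi$ is a linear combination of $H$, $C$, $\Theta$, $W$ and their derivatives, with coefficients that are local and linear in $\xi$. Integration by parts therefore gives a local $\Gamma$ with
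\[
\omega(v,V_\xi-U_\xi)=\pair{J}{\Gamma(v)(\xi,\zeta)} .
\]
Since $\partial_v\pair{J}{(\xi,\zeta)}=\omega(v,-U_\xi-\zeta\partial_\lambda)$, this is (H2).
\end{proof}

\subsection{Formulation as a Clebsch--Lagrange system}

By \eqref{eq:J}, the action \eqref{eq:action} for $A_\ext$ equals
\[
\int_0^T\bigl(\pair{\pi}{\dot g}+\pair{\nu}{\dot\lambda-\zeta}-\Phi(\xi)\bigr)\,dt
\]
up to endpoint terms. This is the first order Einstein--Hilbert action together with a decoupled term. On $J^{-1}(0)$ we have $V_\xi=U_\xi$, so \eqref{eq:clebsch} consists of the ADM equations and the equations $\nu=0$, $\dot\lambda=\zeta$. With Theorem \ref{thm:clebsch}, this proves the following.

\begin{thm}\label{thm:einstein}
For curves $z=(g,\pi,\lambda,\nu)$ in $\cP_\ext$ and $a=(N,X,\zeta)$ in $\fd\times\fd$ with $N>0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $(z,a)$ is a critical point of the Clebsch--Lagrange action \eqref{eq:action}.
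\item[(ii)] $\dot z+\rho_z(a)=0$, and the momentum map constraint $J(z)=0$ holds.
\item[(iii)] The metric $-N^2dt^2+g(dx+X\,dt,dx+X\,dt)$ is Ricci flat, $k$ is the second fundamental form of its slices, $\nu=0$ and $\dot\lambda=\zeta$.
\end{enumerate}
\end{thm}

\begin{remark}[Reduction]
We have $J^{-1}(0)=\cC\times\fd\times\{0\}$. Two of its points are joined by a solution of \eqref{eq:clebsch} exactly when their components in $\cC$ are joined by a solution of the ADM equations with some lapse, of any sign, and some shift. As a set, the quotient of $J^{-1}(0)$ by $A_\ext$ is therefore the fully reduced phase space. The Dirac--Bergmann equations of \cite{DR} correspond to the choice $\xi=\lambda$.

In contrast to the Yang--Mills case, this reduction does not pass through $\cP_0$ as a first stage, because \eqref{eq:Z} does not preserve $\{\nu=0\}$. Corollary \ref{cor:adm} shows that a different local anchor would not help.
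\end{remark}

\section{Obstructions}

From now on $\Sigma=\R^n$. The identities established in Theorem \ref{thm:algebroid} are identities between jets, modulo divergences where integrals occur, so they remain valid here.

\begin{defn}\label{def:ext}
A local Lie algebroid $A=\cP\times\fa$ with an equivariant momentum section $J$ \emph{extends general relativity} if there are local maps $s\colon\cP_0\to\cP$ and $\phi_y\colon\fd\to\fa$, the latter linear, such that for every $y\in\cC$:
\begin{enumerate}
\item[(E1)] $s(y)$ is an irreducible zero of $J$;
\item[(E2)] $\rho_{s(y)}(\phi_y\xi)=T_ys(\rho^0_y\xi)$ for all $\xi\in\fd$;
\item[(E3)] $\phi_y$ is injective.
\end{enumerate}
\end{defn}

This asks only that vacuum data and their hypersurface deformations occur in the theory. It allows locally invertible recombinations of the constraints, frame or connection variables, auxiliary fields, and matter fields that can be switched off.

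The algebroid $A_\ext$ is an example, with $s(y)=(y,0,0)$ and $\phi\xi=(\xi,0)$. To see irreducibility, note that $\dot g=\dot k=0$ in \eqref{eq:evol} expresses the second derivatives of $\xi$ linearly through its $1$-jet. A compactly supported solution is therefore zero.

\begin{thm}\label{thm:nogo}
Let $A$ be a local Lie algebroid of rank $m$ that extends general relativity.
\begin{enumerate}
\item[(i)] If $n\ge2$, then $m\ge2n+2$.
\item[(ii)] If $n\ge3$, then $A$ is not Hamiltonian. In particular, it is not a Lie algebra action with an equivariant momentum map.
\end{enumerate}
\end{thm}

The bound in (i) is attained by $A_\ext$. For $n=3$ it excludes the ADM constraints, where $m=4$, and the triad and Ashtekar--Barbero constraints, where $m=7$. The restriction on $n$ in (ii) is necessary.

\begin{example}[Three-dimensional gravity]
Let $n=2$. In the Chern--Simons formulation \cite{AT,Wit}, $\cP$ consists of the connections on $\R^2$ with values in the Poincar\'e algebra, the gauge algebra acts, and $J$ is the curvature. Let $s(g,k)$ be the connection built from the coframe $g^{1/2}dx$, its Levi-Civita connection and $k$. For $y\in\cC$, it is the pull-back of the Maurer--Cartan form by the adapted frame of an immersion into Minkowski space. Deforming the immersion by $\xi$ changes it by a gauge transformation whose parameter $\phi_y\xi$ is local and has translation part $(N,g^{1/2}X)$. Thus (E1)--(E3) hold.
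\end{example}

\subsection{Homogeneous initial data}

We test $A$ on the constant data
\[
y_{\epsilon,\alpha}=\bigl(g=\delta,\ k=\epsilon\operatorname{diag}(\alpha_1,\dots,\alpha_n)\bigr),\qquad\epsilon\ge0,\quad\sum\alpha_i=\sum\alpha_i^2=1 .
\]
For $\epsilon>0$, this is the slice $t=1/\epsilon$ of the Kasner spacetime $-dt^2+\sum(\epsilon t)^{2\alpha_i}(dx^i)^2$. For $\epsilon=0$, it is a hyperplane $y_0$ in Minkowski space. Define differential operators on $\fa=C^\infty(\R^n,\R^m)$ by
\[
\Lambda_y(\xi)=\ell_{s(y)}(\phi_y\xi).
\]

\begin{lemma}\label{lem:pullback}
At $y=y_{\epsilon,\alpha}$ we have, for all $\xi,\xi'\in\fd$,
\begin{equation}\label{eq:F}
\partial_{\rho^0\xi}\Lambda(\xi')-\partial_{\rho^0\xi'}\Lambda(\xi)+[\Lambda(\xi),\Lambda(\xi')]=\Lambda([\xi,\xi']_g).
\end{equation}
If $\rho^0_y\xi=\rho^0_y\xi'=0$, then moreover $\Lambda(\xi)\,\phi\xi'=\phi[\xi,\xi']_g$.
\end{lemma}

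\begin{proof}
Let $\xi$ and $\xi'$ have compact support. Moving the slice inside its spacetime gives a curve in $\cC$ with velocity $\rho^0\xi$. Differentiate (E2) for $\xi'$ along this curve and antisymmetrize in $\xi,\xi'$. The second derivative of $s$ cancels, and the result says that $\rho$ takes the same value on both sides of
\begin{equation}\label{eq:MC}
c(\phi\xi,\phi\xi')+(\partial_{\rho^0\xi}\phi)\xi'-(\partial_{\rho^0\xi'}\phi)\xi=\phi[\xi,\xi']_g .
\end{equation}
By (E1), equation \eqref{eq:MC} holds. By locality, it holds for all $\xi,\xi'$. For constant sections, Lemma \ref{lem:flat} reads
\[
(\partial_{\rho a}\ell)(a')-(\partial_{\rho a'}\ell)(a)+[\ell(a),\ell(a')]=\ell(c(a,a')).
\]
Inserting $a=\phi\xi$ and $a'=\phi\xi'$, and using \eqref{eq:MC}, gives \eqref{eq:F}. The last assertion follows from \eqref{eq:MC}, because $\rho(\phi\xi')=0$ removes the term with $\Gamma$.
\end{proof}

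Put $P_0=(1,0)$, $P_i=(0,\partial_i)$ and $Q_\mu=\Lambda_y(P_\mu)$. For constant $y$, both $\phi_y$ and the bidifferential operator $(\xi,b)\mapsto\Lambda_y(\xi)b$ have constant coefficients. Hence $Q_\mu$ has constant coefficients, and so does $\Lambda_y(x^lP_\mu)-x^lQ_\mu$.

We identify an operator $Q$ with constant coefficients with the polynomial matrix $Q(\kappa)$ defined by $Q(e^{\kappa\cdot x}u)=e^{\kappa\cdot x}Q(\kappa)u$, and we write $\partial^l=\partial/\partial\kappa_l$. If $Q$ and $Q'$ are two commuting operators of this kind, then
\begin{equation}\label{eq:comm}
[x^lQ',Q]=-(\partial^lQ)\,Q' .
\end{equation}
The next lemma turns the resulting matrix equations into equations for eigenvalues.

\begin{lemma}\label{lem:eigen}
Let $Q=(Q_\mu)$ be a finite family of commuting matrices over an algebraically closed field $\mathbb K$ of characteristic zero. Suppose that
\[
\sum_{r\geq1}(\delta_rQ_\mu)f_r(Q)+[Y,Q_\mu]=f_0(Q)
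\]
for some index $\mu$, a matrix $Y$, polynomials $f_r$ and finitely many derivations $\delta_r$ of $\mathbb K$. Then every joint eigenvalue $q$ of $Q$ satisfies $\sum_{r\ge1}f_r(q)\,\delta_rq_\mu=f_0(q)$.
\end{lemma}

\begin{proof}
Choose $G$ such that all $\tilde Q_\mu=G^{-1}Q_\mu G$ are upper triangular. Then $G^{-1}(\delta_rQ_\mu)G=\delta_r\tilde Q_\mu+[G^{-1}\delta_rG,\tilde Q_\mu]$. Multiply the equation by $h(Q)$, for a polynomial $h$, and take the trace. All commutators drop out, and only diagonal entries remain. Now let $h$ be $1$ at $q$ and $0$ at the other joint eigenvalues.
\end{proof}

At $y_0$, the kernel $\fp$ of $\rho^0$ is the Poincar\'e algebra. It is spanned by the translations $P_\mu$, the rotations and the boosts $\beta_l=(x^l,0)$. By Lemma \ref{lem:pullback}, $\Lambda$ is a representation of $\fp$, and $\phi$ embeds the adjoint representation into it. From \eqref{eq:dirac} we get $[P_0,\beta_l]=P_l$ and $[P_i,\beta_l]=\delta_{il}P_0$.

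Let $\mathbb L$ be an algebraic closure of $\C(\kappa)$. By \eqref{eq:comm} and Lemma \ref{lem:eigen}, every joint eigenvalue $(q_0,\dots,q_n)\in\mathbb L^{n+1}$ of the $Q_\mu$ at $y_0$ satisfies $q_0\,\partial^lq_0=q_l$ and $q_0\,\partial^lq_i=\delta_{il}q_0$. Hence
\begin{equation}\label{eq:alt}
\text{either}\quad q=0,\qquad\text{or}\quad q_0\ne0,\quad\partial^lq_i=\delta_{il},\quad q_0\,\partial^lq_0=q_l .
\end{equation}
In the second case $\kappa_i-q_i$ and $-q_0^2+\sum_i q_i^2$ are killed by all $\partial^l$, so they are complex constants. This is the dispersion relation of a wave.

\subsection{The minimal rank}

We prove Theorem \ref{thm:nogo}(i), working at $y_0$. We use the following standard facts on a Cohen--Macaulay module $\cN$ over a Noetherian local ring \cite[Chapters 1, 2 and 4]{BH}. Every system of parameters of $\cN$ is a regular sequence, and the length of the quotient by it is its multiplicity. This multiplicity is unchanged if elements acting nilpotently on $\cN$ are added to the parameters. If $\cN$ has depth at least $2$, every extension of a module of finite length by $\cN$ splits.

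\paragraph{The module of jets.}
Let $\cN_0$ be the space of linear functionals on $\fa$ that depend on a finite jet at the origin. It is a free $\R[\kappa]$-module of rank $m$, where $\kappa_i$ acts by composition with $\partial_i$. Let $p_\mu$ and $w_i$ act by composition with $Q_\mu$ and $\partial_i-Q_i$, so that $\kappa_i=p_i+w_i$. Let an element $M$ of the Lorentz algebra $\fl\subset\fp$ act by composition with $-\Lambda(M)$.

Since $[P_i,\xi]=\partial_i\xi$, the operators $\partial_i-Q_i$ commute with $\Lambda(\fp)$ and annihilate $\phi(\fp)$. Thus $\fl$ acts on the $p_\mu$ as on the translations and fixes the $w_i$. Restriction to $\phi(\fp)$ is an equivariant module homomorphism $r\colon\cN_0\to\fp^*$. It is onto, because $\phi$ is injective and $\phi(\fp)$ consists of polynomials. Its target is killed by the $w_i$ and by $\fm^2$, where $\fm=(p,w)$.

Let $\cN$ be the $\fm$-adic completion of $\cN_0$. It inherits the action of $\fl$ and the map $r$. A finite commutative algebra over $\R[[\kappa]]$ is a product of complete local rings, so $\cN$ is a direct summand of $\R[[\kappa]]\otimes_{\R[\kappa]}\cN_0$. Hence $\cN$ is free of rank at most $m$ over $\R[[\kappa]]$. In particular, it is Cohen--Macaulay of dimension $n$.

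\paragraph{Splitting.}
Put $\Box=-p_0^2+\sum_ip_i^2$, and consider the ideals $I_1=(p_0,\dots,p_n)$ and $I_2=(w_1,\dots,w_n,\Box)$. By \eqref{eq:alt}, there is a nonzero real polynomial $h$ such that all $p_\mu h(w_i)$ and $p_\mu h(\Box)$ are nilpotent on $\cN_0$. As a power series, $h(t)$ is a power of $t$ times a unit. So $I_1I_2$ is nilpotent on $\cN$.

Let $\cN_j$ be the submodule of elements killed by a power of $I_j$. We argue as in Hartshorne's connectedness theorem \cite{Har}. Since $I_1+I_2=\fm$, both $\cN_1\cap\cN_2$ and $\cN/(\cN_1+\cN_2)$ have finite length. The first is therefore zero, and the sequence
\[
0\to\cN\to\cN/\cN_1\oplus\cN/\cN_2\to\cN/(\cN_1+\cN_2)\to0
\]
is exact. It splits because $n\geq2$. The middle term has no nonzero submodule of finite length, so $\cN=\cN_1\oplus\cN_2$. Each $\cN_j$ is $\fl$-invariant and free over $\R[[\kappa]]$, of rank $m_j\le m$.

The quotient $\fp^*/\fm\fp^*$ is the dual of the space of translations, which is irreducible under $\fl$. By Nakayama's lemma, $r(\cN_j)=\fp^*$ for $j=1$ or $j=2$. In the first case, the $p_i$ are nilpotent on $\cN_1$, and so
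\[
m_1=\dim\cN_1/(w)\cN_1\ge\dim\fp=\tfrac12(n+1)(n+2)\ge2n+2 .
\]

\paragraph{The wave component.}
Assume that $r(\cN_2)=\fp^*$. The $w_i$ are nilpotent on $\cN_2$, so $\mathcal E=\cN_2/(p_2,\dots,p_n)\cN_2$ is free of rank $m_2$ over $\R[[p_1]]$. Thus $\cF=\mathcal E[p_1^{-1}]$ is a vector space of dimension $m_2$ over $\mathbb F=\R((p_1))$. On it, $\Box=p_1^2-p_0^2$ is nilpotent. So $\cF=\cF_+\oplus\cF_-$, where $p_0\mp p_1$ is nilpotent on $\cF_\pm$. We show that both summands have dimension at least $n+1$.

Let $\eta$ be the Minkowski metric. The functionals $\xi\mapsto\eta(P_\mu,\xi(0))$ on $\fp$ transform under $\fl$ like the $P_\mu$. By complete reducibility, applied successively to the finite-dimensional modules $\cN_2/\fm^j\cN_2$, they have lifts $v_\mu\in\cN_2$ that transform in the same way. Put
\[
f=p_0v_1-p_1v_0 .
\]
Then $r(f)(\beta_1)=2$, whereas $r(p_a\cN_2)$ vanishes on $\beta_1$ for $a\ge2$. Hence $f\ne0$ in $\mathcal E\subset\cF$. The rotation by the angle $\pi$ in the $(1,2)$-plane acts on $\cN_2$, by exponentiating its generator on each $\cN_2/\fm^j\cN_2$. It preserves $(p_2,\dots,p_n)\cN_2$, sends $f$ to $-f$ and exchanges $\cF_+$ with $\cF_-$. So $f$ has a nonzero component in both summands.

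Choose generators of $\fl$ with $[M_{\mu\nu},P_\sigma]=\eta_{\nu\sigma}P_\mu-\eta_{\mu\sigma}P_\nu$. For $2\le a\le n$, the Pauli--Lubanski operator
\[
\Pi_a=p_0M_{1a}+p_1M_{a0}+p_aM_{01}
\]
commutes with all $p_\mu$ and $w_i$. It therefore acts $\mathbb F$-linearly on $\cF_\pm$. For $a,b\ge2$ we compute in $\cF$
\[
\Pi_av_0=-p_1v_a,\qquad\Pi_av_b=\delta_{ab}f,\qquad\Pi_af=\Box\,v_a .
\]
We claim that the components of $v_0,v_2,\dots,v_n,f$ in $\cF_+$ are linearly independent. Given a linear relation among them, choose $0\ne u\in\mathbb F^{n-1}$ such that the coefficients of $v_2,\dots,v_n$ form a multiple of $u$. Then $|u|^2=\sum u_a^2\ne0$, since $\mathbb F$ can be ordered. For $\Pi=\sum u_a\Pi_a$ we have
\[
\Pi v_0=-p_1\sum u_av_a,\qquad\Pi^2v_0=-p_1|u|^2f\ne0,\qquad\Pi^2f=|u|^2\,\Box f .
\]
So a power of $\Pi$ kills $v_0$, while $\Pi^2$ does not. It follows that $v_0$, $\Pi v_0$ and $\Pi^2v_0$ are independent, and the relation is trivial. The same argument applies to $\cF_-$. Hence $m\ge m_2\ge2n+2$. \qed

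\medskip
On the ADM phase space, the axiom (H3) is not needed for this conclusion. This accounts for the failed attempts described in \cite{BSW}.

\begin{coro}\label{cor:adm}
For $n\ge2$, there is no local Lie algebroid $\cP_0\times\fd$ whose anchor differs from $\rho^0$ by a linear combination of $H$, $C$ and their derivatives with local coefficients.
\end{coro}

\begin{proof}
Suppose there is one, and put $J=-\Phi$. Integration by parts gives a local $\Gamma$ with $\omega(\rho a-\rho^0a,v)=\pair{J}{\Gamma(v)a}$, so (H2) holds. By the Dirac relations, the first equation of \eqref{eq:equiv} holds if we define $\nabla$ by $\ell(a)b=[a,b]_g+\Gamma(\rho^0b)a$. The point $y_0$ is an irreducible zero of $J$. The first part of Lemma \ref{lem:flat} uses nothing else, and Lemma \ref{lem:pullback} follows at $y_0$ with $s$ and $\phi$ the identity. The proof above then gives $n+1\ge2n+2$, which is false.
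\end{proof}

\subsection{Nonexistence of a Hamiltonian structure}

We prove Theorem \ref{thm:nogo}(ii). Assume that $n\geq3$ and that (H1) holds.

\paragraph{Translations are nilpotent at $y_0$.}
The section $e=\phi_{y_0}P_0$ is a constant function on $\R^n$, and $\rho e=0$ at $s(y_0)$. Hence $Q_0=T(e,\cdot)$, and by \eqref{eq:parallel} the operator $Q_0$ is a derivation of $T$. Define a polynomial $T(\kappa',\kappa)$ by
\[
T(e^{\kappa'\cdot x}u,e^{\kappa\cdot x}v)=e^{(\kappa+\kappa')\cdot x}\,T(\kappa',\kappa)(u,v).
\]
Suppose that a joint eigenvalue has $q_0\ne0$, and let $v\in\mathbb L^m$ be a corresponding eigenvector of $Q_0(\kappa)$. The matrix $t=T(\kappa',\kappa)(\cdot,v)$ has entries in $\mathbb L[\kappa']$. It is nonzero, because at $\kappa'=0$ it maps $e$ to $q_0v$. The derivation property reads
\[
\bigl(Q_0(\kappa+\kappa')-q_0\bigr)\,t=t\,Q_0(\kappa').
\]
So the matrices $Q_0(\kappa+\kappa')-q_0$ and $Q_0(\kappa')$ have a common eigenvalue. That is, $q_0=q''-q'$, where $q''$ is algebraic over $\C(\kappa+\kappa')$ and $q'$ is algebraic over $\C(\kappa')$.

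The derivation $\partial^l-\partial/\partial\kappa'_l$ kills $q''$, the derivation $\partial^i$ kills $q'$, and the two commute. Therefore $\partial^i\partial^lq_0=0$. Now \eqref{eq:alt} gives
\[
\delta_{il}=\partial^iq_l=\partial^iq_0\,\partial^lq_0,
\]
which is impossible for $n\ge2$. Thus all joint eigenvalues vanish, and every $Q_\mu$ is nilpotent at $y_0$.

\paragraph{Transport along the Kasner family.}
Let $\xi_\epsilon=\bigl(1,-\epsilon\sum_l\alpha_lx^l\partial_l\bigr)$. At $y=y_{\epsilon,\alpha}$, equations \eqref{eq:dirac} and \eqref{eq:evol} give
\[
\rho^0\xi_\epsilon=\epsilon^2\,\partial_\epsilon y_{\epsilon,\alpha},\qquad\rho^0P_i=0,\qquad[\xi_\epsilon,P_i]_g=\epsilon\alpha_iP_i .
\]
By \eqref{eq:F}, the matrices $Q_1,\dots,Q_n$ commute. We have $\Lambda(\xi_\epsilon)=-\epsilon\sum_l\alpha_lx^lQ_l+Y$, where $Y$ has constant coefficients. So \eqref{eq:F} and \eqref{eq:comm} yield
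\begin{equation}\label{eq:transport}
\epsilon^2\partial_\epsilon Q_1+\epsilon\sum_l\alpha_l(\partial^lQ_1)Q_l+[Y,Q_1]=\epsilon\alpha_1Q_1 .
\end{equation}
All matrices here are polynomials in $\kappa$ of bounded degree, with coefficients that are smooth in $\epsilon$ up to $\epsilon=0$. Fix $\alpha$ and replace them by their Taylor series in $\epsilon$.

The field of formal Puiseux series in $\epsilon$ over $\mathbb L$ is algebraically closed, and $\partial_\epsilon$ and $\partial^l$ act on it termwise. By Lemma \ref{lem:eigen}, every joint eigenvalue $(q_1,\dots,q_n)$ satisfies
\[
\epsilon\,\partial_\epsilon q_1+\sum_l\alpha_lq_l\,\partial^lq_1=\alpha_1q_1 .
\]
Each $q_l$ has positive order in $\epsilon$, since $Q_l$ is nilpotent at $\epsilon=0$. If $q_1\ne0$, the sum thus has higher order than $q_1$. Comparing the leading terms, we see that the order of $q_1$ equals $\alpha_1$. But the order of a Puiseux series is rational. Hence, for irrational $\alpha_1$, all eigenvalues of $Q_1$ vanish, and the Taylor series of $Q_1^m$ is zero.

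The Taylor coefficients of $Q_1^m$ are continuous in $\alpha$. For $n\ge3$, the Kasner exponents form a sphere of positive dimension, and the points with irrational $\alpha_1$ accumulate at $\alpha^*=(1,0,\dots,0)$. We conclude that at $y_{\epsilon,\alpha^*}$, coefficientwise in $\kappa$,
\begin{equation}\label{eq:nil}
Q_1^m=O(\epsilon^j)\qquad\text{for every }j .
\end{equation}

\paragraph{The Milne slice.}
The Kasner spacetime with exponents $\alpha^*$ is flat and has further Killing fields. Indeed, $\xi_+=e^{\epsilon x^1}(1,-\partial_1)$ satisfies $\rho^0\xi_+=0$ at $y_{\epsilon,\alpha^*}$ by \eqref{eq:evol}, and $[P_1,\xi_+]_g=\epsilon\xi_+$. By (E3), $\phi\xi_+=e^{\epsilon x^1}u$ with a nonzero vector $u\in\R^m$. Lemma \ref{lem:pullback} gives $Q_1\phi\xi_+=\epsilon\,\phi\xi_+$. So the matrix $Q_1^m$, evaluated at $\kappa=(\epsilon,0,\dots,0)$, has the eigenvalue $\epsilon^m$. This contradicts \eqref{eq:nil}. \qed

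\begin{remark}
For the action of a local Lie algebra, one may take $\ell(a)=c(a,\cdot)$ and $T=c$. Lemma \ref{lem:flat} is then the Jacobi identity. In this case the proof uses neither $\omega$ nor $J$, and it applies to reducible actions too, provided that $\phi$ satisfies \eqref{eq:MC}.
\end{remark}

\appendix
\section{Appendix: $(1+n)$-decomposition of the Z4 system}\label{app}

Let $(M,\eta)$ be a time-oriented Lorentzian manifold of dimension $n+1$, and let $Z$ be a $1$-form on $M$. The Z4 equation \cite{Z4} is $E=0$, where
\[
E(u,v)=\Ric_\eta(u,v)+(\nabla^\eta_uZ)(v)+(\nabla^\eta_vZ)(u).
\]
A spacelike embedding $\iota\colon\Sigma\to M$ with future unit normal $\nn$ induces the data $\Delta(\iota)=(g,k,\Theta,W)$ given by
\[
g=\iota^*\eta,\qquad k(Y,Y')=\eta(\nabla^\eta_Y\nn,Y'),\qquad\Theta=Z(\nn),\qquad W=\iota^*Z .
\]
Each $\xi=(N,X)$ defines a vector field $\hat\xi(\iota)=N\nn+T\iota(X)$ on the space of such embeddings. Part (i) below is due to Teitelboim \cite{Tei}, and its use for constructing algebroids goes back to \cite{BFW}.

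\begin{prop}\label{prop:Z4}
\begin{enumerate}
\item[(i)] With $g=\iota^*\eta$, we have
\begin{equation}\label{eq:teitelboim}
[\hat\xi,\hat\xi']=-\widehat{[\xi,\xi']_g}\,.
\end{equation}
\item[(ii)] In the components $(g,k,\Theta,W)$, we have
\begin{equation}\label{eq:error}
T\Delta(\hat\xi)-V_\xi\circ\Delta=N\Bigl(0,\ \iota^*E,\ \tfrac12\bigl(E(\nn,\nn)+\tr_g\iota^*E\bigr),\ E(\nn,T\iota\,\cdot)\Bigr).
\end{equation}
\item[(iii)] All data $(g,k,\Theta,W)$ on $\Sigma$ are induced by some $(M,\eta,Z,\iota_0)$ for which $E$ vanishes to infinite order along $\iota_0(\Sigma)$.
\end{enumerate}
\end{prop}

\begin{proof}
We write $k$ also for the shape operator. Under the deformation $N\nn$, the covariant derivative of $\nn$ is $\grad N$, and that of $T\iota(Y)$ is $Y(N)\nn+NkY$. Under the deformation $T\iota(X)$, they are $kX$ and $\nabla^\eta_YX$. Inserting these expressions into $\nabla^\eta_{\hat\xi}\hat\xi'-\nabla^\eta_{\hat\xi'}\hat\xi$ gives (i).

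In (ii), the shift acts on all data by the Lie derivative, so let $X=0$. The equations of Gauss, Codazzi and Ricci \cite{Wald} say that
\[
\Ric_\eta(\nn,\nn)+\tr_g\iota^*\Ric_\eta=-H,\qquad\Ric_\eta(\nn,Y)=C(Y),
\]
and that $g$ and $k$ change according to \eqref{eq:evol} with $\iota^*\Ric_\eta$ in place of $B$. For $Y$ and $Y'$ tangent to $\Sigma$,
\[
(\nabla^\eta_YZ)(Y')=(\nabla^g_YW)(Y')-\Theta\,k(Y,Y'),\qquad(\nabla^\eta_YZ)(\nn)=Y(\Theta)-W(kY).
\]
With $B$ as in \eqref{eq:B}, it follows that
\begin{align*}
\iota^*E&=\iota^*\Ric_\eta-B,\\
E(\nn,\nn)+\tr_g\iota^*E&=2(\nabla^\eta_\nn Z)(\nn)-H-\tr_gB,\\
E(\nn,Y)&=(\nabla^\eta_\nn Z)(Y)+C(Y)+Y(\Theta)-W(kY).
\end{align*}
On the other hand, the variations of $\nn$ and $T\iota(Y)$ found above give
\[
\dot\Theta=N(\nabla^\eta_\nn Z)(\nn)+W(\grad N),\qquad
\dot W(Y)=N(\nabla^\eta_\nn Z)(Y)+Y(N)\Theta+NW(kY).
\]
Eliminating $\nabla^\eta_\nn Z$ and comparing with \eqref{eq:Z} proves (ii).

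For (iii), the equation $\dot b=V_{(1,0)}(b)$ determines recursively a formal power series $b(t)$ with the given initial value. By Borel's lemma, there are smooth $g(t)$, $\Theta(t)$ and $W(t)$ with these Taylor series. Near $\{0\}\times\Sigma$, put $\eta=-dt^2+g(t)$ and $Z=\Theta\,dt+W$. The slices $t=\mathrm{const}$ form an integral curve of the deformation with $N=1$ and $X=0$, and their data have the Taylor series $b(t)$. So the left side of \eqref{eq:error} vanishes to infinite order at $t=0$. The right side determines all components of $E$.
\end{proof}

\end{document}
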